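# Semiclassical limits on Dirichlet spaces without the principle of not feeling the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu proved a semiclassical limit formula for tr e^{−tH−w}, where H generates a regular Dirichlet form, w is continuous, and the associated bridges do not feel the boundary. We replace the hypothesis on bridges by conditions on the diagonal of the heat kernel alone. The result holds on abstract measure spaces, for measurable potentials, and in trace norm. For diagonal bounds in L^q we determine the sharp growth threshold, which is log²(1/t) for q=1 and t^{1−q} for 1<q<∞. No growth restriction is needed for q=∞. Beyond the threshold the formula can fail, even on a compact space.

## 1. Introduction

### 1.1 Setting

Let $(X,\mu)$ be σ-finite, with $L^2(\mu)$ separable and nonzero. A *heat kernel* is a measurable symmetric function $p_t(x,y)\in[0,\infty)$ that satisfies $\int p_t(x,y)\,d\mu(y)\le1$ and the Chapman–Kolmogorov equation everywhere, and defines a strongly continuous semigroup $P_t=e^{-tH}$ on $L^2(\mu)$.

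Let $Q$ be its Dirichlet form, with $Q=\infty$ off $D(Q)$. We call $Q$ *regular* if $X$ is locally compact, separable and metrizable, $\mu$ is Radon with full support, and $D(Q)\cap C_c(X)$ is dense in both $D(Q)$ and $C_c(X)$.

Write $k_t(x)=p_t(x,x)$. Throughout, $\Psi:(0,1)\to(0,\infty)$ and $\varrho:X\to[0,\infty)$ are measurable and satisfy
$$\Psi(t)k_t(x)\le\varrho(x)\qquad(0<t<1,\ x\in X).\tag{1}$$
When $\Psi(t)k_t\to a$ almost everywhere as $t\to0$, the expected semiclassical formula is
$$\lim_{t\to0}\Psi(t)\operatorname{tr}e^{-tH-w}=\int e^{-w}a\,d\mu.\tag{2}$$

### 1.2 Previous results

Formula (2) is classical on $\mathbb R^m$ [S]. See [BP] for closed manifolds and [G1] for graphs. The most general result I know for Dirichlet spaces is the following.

**Theorem** (Güneysu [G2, Theorem 2.9]). *Assume*

**(G)** *$Q$ is regular, $p>0$, $\Psi(t)k_t\to a$ everywhere, and the principle of not feeling the boundary holds: if $x$ is an interior point of a compact set $C$, then the bridge from $x$ to $x$ of duration $t$ stays in $C$ with probability tending to $1$ as $t\to0$.*

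*Then (2) holds for every continuous $w$ such that $\int e^{-w}\varrho\,d\mu<\infty$ and $w^-$ is infinitesimally form bounded.*

His "asymptotic control pair" amounts to (1), up to a constant, together with the existence of $a$. He notes that $w$ may be discontinuous on a closed null set. He verifies the principle for complete manifolds and graphs, and suggests that it be investigated abstractly.

Later work assumes additional structure.

- Dai and Yan [DY] prove (2) on manifolds of bounded geometry, for locally bounded confining potentials satisfying doubling and oscillation conditions. They suggest an extension to RCD spaces.
- Braverman [B] proves the semiclassical Weyl law for confining potentials on complete manifolds.
- Ponge [P], extending McDonald, Sukochev and Zanin [MSZ], proves semiclassical Weyl laws for finitely summable spectral triples. This requires bounded commutators and power-law spectral asymptotics.

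### 1.3 New results

Call a measurable $w:X\to\mathbb R$ *admissible* if $\int e^{-w}\varrho\,d\mu<\infty$ and
$$\mathcal D_w=\Big\{f\in D(Q):\int|f|^2(1+w^+)(1+\varrho)\,d\mu<\infty\Big\}$$
is dense in $L^2(\mu)$. For regular $Q$, density holds whenever $(1+w^+)(1+\varrho)\in L^1_{\rm loc}$. In particular, every potential in Güneysu's theorem is admissible. Lemma 1 shows that the form sum $tH+w$ exists with no further hypothesis on $w^-$.

Put
$$L(t)=\log^+\frac{\Psi(t)}{\Psi(t/2)},\qquad \kappa_1(t)=\log^2(e/t),\qquad \kappa_q(t)=t^{1-q}\quad(1<q<\infty).$$

**Theorem A.** *Let $w$ be admissible, and assume one of the following.*

- **(a)** *$\varrho\in L^\infty$.*
- **(b)** *For some $1\le q<\infty$, $\varrho\in L^q+L^\infty$ and $L(t)=O(\kappa_q(t))$ as $t\to0$.*
- **(c)** *$Q$ is regular and local, and $\varrho$ is locally bounded. More generally, $Q$ is regular with jump measure $J$, and $\varrho$ has a continuous majorant $\bar\varrho$ such that for each compact $C$ there is a compact $C'$ with $\int_{C\times(X\setminus C')}\bar\varrho(y)^{1/2}J(dx,dy)<\infty$.*
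- **(d)** *(G) holds and $(1+w^+)(1+\varrho)\in L^1_{\rm loc}$.*

*Then*
$$\Psi(t)\Big(\int e^{-w}k_t\,d\mu-\operatorname{tr}e^{-tH-w}\Big)\longrightarrow0\qquad(t\to0).\tag{3}$$
*In particular, (2) holds if $\Psi(t)k_t\to a$ almost everywhere. In cases (a)–(c), one also has the trace-norm convergence*
$$\Psi(t)\big\|e^{-tH-w}-e^{-w/2}P_te^{-w/2}\big\|_1\longrightarrow0.\tag{4}$$

Cases (a) and (b) assume no topology, locality or off-diagonal information. Cases (a)–(c) do not require the limit $a$ to exist. Case (d) extends Güneysu's theorem to measurable potentials, and it is the only case whose proof uses his theorem.

Since $k_t$ decreases in $t$, (1) forces $\Psi$ to be bounded. Hence the growth condition in (b) holds whenever $\Psi(t)\ge e^{-C\kappa_q(t)}$, and in particular under any polynomial bound. For $q=1$ it also allows $\Psi(t)=\exp(-\log^3(1/t))$.

The conditions are sharp in the following sense.

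**Theorem B.** *There are examples of the following two kinds. Each satisfies every hypothesis of Güneysu's theorem except the principle of not feeling the boundary, and in each (2) is false.*

1. *Let $1\le q<\infty$, and let $\omega(t)\to\infty$ as $t\to0$, arbitrarily slowly. There is an example with $X$ compact, $\varrho\in L^q$, $w$ continuous with values $\pm1$, and*
$$L(t)+\log^+(1/\Psi(t))=O\big(\omega(t)\kappa_q(t)\big).$$
2. *There is an example with $\varrho$ continuous and $ct^{12}\le\Psi(t)\le Ct^7$, in which the left side of (2) is $0$ and the right side is $1$.*

Thus the rate in (b) is optimal for every $q$. Moreover, the global conditions on $\varrho$ in (a) and (b) cannot be replaced by local ones, and the condition on $J$ in (c) cannot be dropped.

The proof of Theorem A rests on a reverse Golden–Thompson inequality, which has the following special case.

**Theorem C.** *If $w$ is admissible, $e^{-w/2}\in D(Q)$, $0<t<1$ and $k_t$ is bounded, then*
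$$0\le\int e^{-w}k_t\,d\mu-\operatorname{tr}e^{-tH-w}\le t\,\|k_t\|_\infty\,Q(e^{-w/2}).$$

The order in $t$ is optimal. For $H=-d^2/dx^2$ and $w=x^2$, the middle term is $\frac1{2\sqrt t}-\frac1{2\sinh\sqrt t}\sim\sqrt t/12$, and the right side is $\sqrt t/4$.

## 2. Preliminaries

We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $K[\cdot]$ for the quadratic form of $K$. Unmarked integrals are taken with respect to $\mu$. We use four standard facts.

- **Araki–Lieb–Thirring** [A]. For bounded $A,B\ge0$ and $r\ge1$, $\operatorname{tr}(BAB)^r\le\operatorname{tr}B^rA^rB^r$.
- **Trotter–Kato** [K]. If $A,B\ge0$ have a densely defined form sum, then $(e^{-B/2n}e^{-A/n}e^{-B/2n})^n\to e^{-(A+B)}$ strongly.
- **Segal's lemma** [RS, Theorem X.57]. For self-adjoint $A$ and $B$, with $A$ bounded and $B$ bounded below, $\|e^{-(A+B)}\|\le\|e^{-A}e^{-B}\|$.
- **Peierls' principle.** For $K$ bounded below, $\operatorname{tr}e^{-K}=\sup\sum_ie^{-K[\xi_i]}$, where the supremum is over finite orthonormal families in the form domain.

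Since $k_t(x)=\|p_{t/2}(x,\cdot)\|^2$, we have
$$p_t(x,y)\le\sqrt{k_t(x)k_t(y)},\qquad\|FP_{t/2}\|_2^2=\int|F|^2k_t.\tag{5}$$

The identity $k_{s+t}(x)=\langle p_{s/2}(x,\cdot),P_tp_{s/2}(x,\cdot)\rangle$ shows that $t\mapsto k_t(x)$ is completely monotone. It is therefore the Laplace transform of a positive measure on $[0,\infty)$. Write $\dot k_t=\partial_tk_t\le0$. For $y\ge0$ and $\Lambda\ge2$ we have $ye^{-y}\le\Lambda(e^{-y}+e^{-\Lambda/2}e^{-y/2})$, so $t|\dot k_t|\le\Lambda(k_t+e^{-\Lambda/2}k_{t/2})$. Taking $\Lambda=2+2L(t)$ gives
$$t\Psi(t)|\dot k_t|\le4(1+L(t))\varrho.\tag{6}$$

The forms $Q_s(f)=s^{-1}\langle f,(1-P_s)f\rangle$ increase to $Q(f)$ as $s\downarrow0$. For real $f\in L^2$,
$$\frac1{2s}\iint(f(x)-f(y))^2p_s(x,y)\le Q_s(f).\tag{7}$$

Until the end of Section 4, $w$ is admissible, $g=e^{-w/2}$ and $0<t<1$.

**Lemma 1.** *The function $w^-$ is infinitesimally $Q$-bounded, and $\operatorname{tr}e^{-tH-w}\le\int g^2k_t$.*

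*Proof.* Let $V=w^-\wedge M$. By Segal's lemma and (5),
$$\|e^{-(tH-V)/2}\|\le\|e^{V/2}P_{t/2}\|\le1+\Big(\int_{\{w<0\}}g^2k_t\Big)^{1/2}.$$
Hence $\int V|f|^2\le tQ(f)+C_t\|f\|^2$, with $C_t$ independent of $M$. Letting $M\to\infty$ proves the first claim, since $t$ is arbitrary.

The second claim is the Golden–Thompson inequality. If $w$ is bounded below, Araki–Lieb–Thirring gives $\operatorname{tr}(g^{1/n}P_{t/n}g^{1/n})^n\le\int g^2k_t$. The claim then follows from Trotter–Kato and Fatou's lemma. For general $w$, apply this to $w\vee(-M)$ and let $M\to\infty$ in each finite sum in Peierls' principle. ∎

## 3. A reverse Golden–Thompson inequality

A *trial function* is a bounded measurable $F\ge0$ with $\int F^2(1+w^+)\varrho<\infty$. Since $w^-\le g^2$, such a function also satisfies $\int F^2|w|\varrho<\infty$.

The operator $\gamma=FP_tF$ is trace class. Let $\xi_i$ be an orthonormal eigenbasis, with eigenvalues $\gamma_i\ge0$. Applying (5) to $1_EF$ for all measurable $E$ gives $\sum_i\gamma_i|\xi_i|^2=F^2k_t$ almost everywhere.

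Fix a real orthonormal basis $\varphi_j$ of $L^2$, and put $\psi_j=P_{t/2}\varphi_j$. Computing $s^{-1}\operatorname{tr}\gamma(1-P_s)$ in three ways gives
$$\sum_i\gamma_iQ_s(\xi_i)=\sum_jQ_s(F\psi_j)=\int F^2\,\frac{k_t-k_{t+s}}s+\frac1{2s}\iint(F(x)-F(y))^2p_s(x,y)p_t(x,y).$$
Here we used $\operatorname{tr}\gamma P_s=\|P_{s/2}FP_{t/2}\|_2^2=\iint F(x)F(y)p_s(x,y)p_t(x,y)$.

As $s\downarrow0$, the two sums converge monotonically. The first integral increases to $\int F^2|\dot k_t|$, which is finite by (6). Consequently the limit
$$\mathcal Q_t(F):=\lim_{s\downarrow0}\frac1{2s}\iint(F(x)-F(y))^2p_s(x,y)p_t(x,y)\in[0,\infty]\tag{8}$$
exists, and
$$\sum_i\gamma_iQ(\xi_i)=\sum_jQ(F\psi_j)=\int F^2|\dot k_t|+\mathcal Q_t(F).\tag{9}$$

For $x\ge0$ and $y>0$, let $\delta(x,y)=x\log(x/y)-x+y$. The inequality $\log r\ge1-1/r$, applied at $r=\sqrt{x/y}$, gives $\delta(x,y)\ge(\sqrt x-\sqrt y)^2$. Define
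$$\Delta_t(F)=\int\delta(F^2,g^2)k_t+t\mathcal Q_t(F).$$

**Proposition 2.** *Let $K=tH+w$. For every trial function $F$,*
$$\int g^2k_t-\operatorname{tr}e^{-K}+\|\gamma^{1/2}-e^{-K/2}\|_2^2\le\Delta_t(F),\tag{10}$$
$$\|e^{-K}-gP_tg\|_1\le2\Delta_t(F)+4\Big(\Delta_t(F)\int g^2k_t\Big)^{1/2}.\tag{11}$$

*Proof.* We may assume $\Delta_t(F)<\infty$. We first prove the entropy bound
$$\sum_i\gamma_i\log\gamma_i\le\int F^2\big(k_t\log F^2-t|\dot k_t|\big).\tag{12}$$
This inequality is invariant under $F\mapsto cF$, so in proving it we may assume $F\le1$. For $r>1$, convexity in $r$ and Araki–Lieb–Thirring give
$$-\sum_i\gamma_i\log\gamma_i\ge\frac{\operatorname{tr}\gamma-\operatorname{tr}\gamma^r}{r-1}\ge\int\frac{F^2k_t-F^{2r}k_{rt}}{r-1}.$$
The last integrand is nonnegative. Fatou's lemma as $r\downarrow1$ proves (12).

Next we use the usual argument for Klein's inequality. Let $\eta_j$ be an orthonormal eigenbasis of $K$, with eigenvalues $E_j$. Then
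$$\begin{aligned}
\|\gamma^{1/2}-e^{-K/2}\|_2^2&\le\sum_{i,j}|\langle\xi_i,\eta_j\rangle|^2\,\delta(\gamma_i,e^{-E_j})\\
&=\sum_i\gamma_i\log\gamma_i+\sum_i\gamma_iK[\xi_i]-\int F^2k_t+\operatorname{tr}e^{-K}.
\end{aligned}$$
By (9),
$$\sum_i\gamma_iK[\xi_i]=t\int F^2|\dot k_t|+t\mathcal Q_t(F)+\int wF^2k_t<\infty.$$
Together with $\inf E_j>-\infty$, this justifies splitting the double sum. On inserting (12), the terms containing $\dot k_t$ cancel, and we obtain (10).

By (10) and Lemma 1, $\|\gamma^{1/2}-e^{-K/2}\|_2^2\le\Delta_t(F)$. Also
$$\|FP_{t/2}-gP_{t/2}\|_2^2=\int(F-g)^2k_t\le\Delta_t(F).$$
Apply the inequality $\|AA^*-BB^*\|_1\le\|A-B\|_2(\|A-B\|_2+2\|B\|_2)$ to both pairs. In each pair $AA^*=\gamma$ and $\|B\|_2^2\le\int g^2k_t$. Adding the two bounds gives (11). ∎

We will use two elementary bounds:
$$\begin{aligned}
\delta(F^2,g^2)&\le g^2&&\text{if }0\le F\le g,\\
\delta(F^2,g^2)&\le g^2+f^2\big(w^++2\log^+\|f\|_\infty\big)&&\text{if }0\le F\le f.
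\end{aligned}\tag{13}$$

**Proof of Theorem C.** By (5), (7) and (8),
$$\mathcal Q_t(F)\le\|k_t\|_\infty Q(F).\tag{14}$$
For $M>1$, let $F=((g\wedge M)-1/M)^+$. This is a trial function, because $F\le g$ and $w<2\log M$ wherever $F>0$. The Markov property gives $Q(F)\le Q(g)$. Now let $M\to\infty$ in (10), using (13) and dominated convergence. The lower bound is Lemma 1. ∎

## 4. Proof of Theorem A

**Lemma 3.** *For each $\varepsilon>0$ there is a bounded nonnegative $f\in\mathcal D_w$ with $\int\delta(f^2,g^2)\varrho<\varepsilon$. If $Q$ is regular, $f$ can be chosen with compact support.*

*Proof.* The real functions in $\mathcal D_w$ form a lattice that is stable under $f\mapsto f^+\wedge n$. By density and σ-finiteness, there are bounded nonnegative $f_n\in\mathcal D_w$ with $f_n\to g$ almost everywhere. The two bounds in (13) and dominated convergence give
$$\lim_{l\to\infty}\lim_{n\to\infty}\int\delta\big((f_n\wedge f_l)^2,g^2\big)\varrho=\lim_{l\to\infty}\int\delta\big((g\wedge f_l)^2,g^2\big)\varrho=0.$$
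In the regular case, multiply the resulting $f$ by cutoffs in $D(Q)\cap C_c(X)$ that take values in $[0,1]$ and tend to $1$ pointwise. Then apply (13) again. ∎

Fix $\varepsilon$ and such an $f$. In cases (a)–(c) we find trial functions $F_t$ with
$$\limsup_{t\to0}\Psi(t)\Delta_t(F_t)\le2\varepsilon.\tag{15}$$
Since $\varepsilon$ is arbitrary, (11) then gives (4), and hence (3). Formula (2) follows from (3) by dominated convergence.

### Case (a)

Take $F_t=f$. By (14), $\Psi(t)\Delta_t(f)\le\varepsilon+t\|\varrho\|_\infty Q(f)$, which gives (15).

### Case (b)

We cut $f$ off where the heat kernel diagonal is large, using a logarithmic cutoff built from the diagonal itself. Put $u=(\Psi(t)k_t)^{1/2}$. Take $1\le A<B$ with $\int_{\{\varrho>A^2\}}\varrho<\infty$, and define
$$\chi(r)=\Big(1-\frac{\log^+(r/A)}{\log(B/A)}\Big)^+,\qquad F_t=f\chi(u),\qquad v=(u-A)^+.$$
Note that $v\in L^2$ by (1).

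**Lemma 4.**
$$t\Psi(t)\mathcal Q_t(F_t)\le2tB^2Q(f)+\frac{8\|f\|_\infty^2(1+L(t))}{\log^2(B/A)}\int_{\{\varrho>A^2\}}\varrho.$$

*Proof.* The first step is a truncated form of the Hoffmann-Ostenhof inequality [HO]. By (5),
$$\Psi(t)k_{t+s}(x)=\Psi(t)\int p_s(x,y)p_t(x,y)\,d\mu(y)\le u(x)P_su(x).$$
Also $P_su\le P_sv+A$. On $\{u>A\}$ it follows that
$$v-P_sv\le u-P_su\le\Psi(t)\frac{k_t-k_{t+s}}u\le\frac{s\Psi(t)|\dot k_t|}u.$$
Multiply by $v/s$ and integrate. Since $v\le u$, (6) gives
$$tQ_s(v)\le4(1+L(t))\int_{\{\varrho>A^2\}}\varrho.\tag{16}$$

Next suppose that $u(x)\le u(y)$, and write
$$F_t(x)-F_t(y)=(f(x)-f(y))\chi(u(y))+f(x)\big(\chi(u(x))-\chi(u(y))\big).$$
Since $\chi$ vanishes on $[B,\infty)$, we have $\chi(u(y))^2u(x)u(y)\le B^2$. The inequality between the geometric and logarithmic means states that $rr'(\log r-\log r')^2\le(r-r')^2$. Applied to $r=u(x)\vee A$ and $r'=u(y)\vee A$, it gives
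$$\big(\chi(u(x))-\chi(u(y))\big)^2u(x)u(y)\le\frac{(v(x)-v(y))^2}{\log^2(B/A)}.$$
By (5) and symmetry, we conclude that for almost all $x,y$,
$$(F_t(x)-F_t(y))^2\,\Psi(t)p_t(x,y)\le2B^2(f(x)-f(y))^2+\frac{2\|f\|_\infty^2(v(x)-v(y))^2}{\log^2(B/A)}.$$
Insert this in (8), and use (7) and (16). ∎

If $q=1$, take $A=t^{-1/8}$ and $B=t^{-1/4}$. The first term in Lemma 4 tends to zero. In the second, the prefactor is bounded and the integral tends to zero.

If $q>1$, choose $\sigma>0$ with $2e^2\sigma Q(f)\le\varepsilon$, and take $A^2=\sigma/t$ and $B=eA$. The first term is at most $\varepsilon$. The second is at most
$$Ct^{1-q}\,(t/\sigma)^{q-1}\int_{\{\varrho>\sigma/t\}}\varrho^q\longrightarrow0.$$

In both cases $0\le F_t\le f$, and $F_t=f$ on $\{\varrho\le A^2\}$, where $A\to\infty$. By (13), $\int\delta(F_t^2,g^2)\varrho\to\int\delta(f^2,g^2)\varrho<\varepsilon$. This proves (15).

### Case (c)

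Take $F_t=f$, with compact support $C$. We use quasi-continuous versions and the Beurling–Deny formula [FOT],
$$Q(\psi)=\int d\Gamma^c(\psi)+\iint(\psi(x)-\psi(y))^2J(dx,dy)+\text{killing term},$$
where $\Gamma^c$ is the energy measure of the strongly local part.

By Parseval's identity, $\sum_j\psi_j^2=k_t\le\bar\varrho/\Psi(t)$ almost everywhere. As $\bar\varrho$ is continuous, the bound $\sum_j\psi_j^2\le\bar\varrho/\Psi(t)$ holds quasi-everywhere. In particular, $\psi_j$ agrees near $C$ with a bounded truncation of itself, so $f\psi_j$ and $f^2\psi_j$ lie in $D(Q)$. The Leibniz rule and locality for $\Gamma^c$, together with direct expansion of the other two terms, give the localization identity
$$Q(f\psi_j)-Q(\psi_j,f^2\psi_j)=\int\psi_j^2\,d\Gamma^c(f)+\iint\psi_j(x)\psi_j(y)(f(x)-f(y))^2J(dx,dy).$$

Put $U_x=p_{t/2}(x,\cdot)\in D(H)$. Then $\psi_j(x)=\langle U_x,\varphi_j\rangle$ and $H\psi_j(x)=\langle HU_x,\varphi_j\rangle$. Therefore
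$$\sum_jQ(\psi_j,f^2\psi_j)=\int f(x)^2\langle U_x,HU_x\rangle\,d\mu(x)=\int f^2|\dot k_t|.$$
The interchange of sum and integral is justified by $\|U_x\|\|HU_x\|\le4t^{-1}k_{t/2}(x)$. Summing the localization identity, and using (9) and Cauchy–Schwarz, we obtain
$$\Psi(t)\mathcal Q_t(f)\le\int\bar\varrho\,d\Gamma^c(f)+\iint\sqrt{\bar\varrho(x)\bar\varrho(y)}\,(f(x)-f(y))^2J(dx,dy).$$

The right side does not depend on $t$. To see that it is finite, enlarge $C'$ so that it contains $C$. The first integral, together with the part of the second over $C'\times C'$, is at most $Q(f)\max_{C'}\bar\varrho$. The remaining part is finite by the hypothesis on $J$. This proves (15).

### Case (d)

Write $Z_t(w)=\Psi(t)\operatorname{tr}e^{-tH-w}$ and $G_t(w)=\Psi(t)\int e^{-w}k_t$. Replacing $w$ by $w\vee(-M)$ decreases $Z_t$ and changes $G_t$ by at most $\int_{\{w<-M\}}e^{-w}\varrho$. After adding a constant, we may therefore assume $w\ge0$.

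The measure $\varrho\mu$ is Radon, and $w\in L^1_{\rm loc}(\varrho\mu)$. A partition of unity gives a continuous $w_0\ge0$ with $\int|w-w_0|\varrho<\varepsilon$. Then $|G_t(w)-G_t(w_0)|\le\varepsilon$, and Güneysu's theorem applies to $w_0$.

Let $\eta_j$ and $E_j$ be the eigenfunctions and eigenvalues of $tH+w_0$. By Trotter–Kato,
$$|e^{-(tH+w_0)/2}\phi|\le P_{t/2}|\phi|\le k_t^{1/2}\|\phi\|\quad\text{a.e.}$$
Testing on finite rational combinations of the $\eta_j$, chosen real, gives $\sum_je^{-E_j}\eta_j^2\le k_t$ almost everywhere. Hence each $\eta_j$ lies in the form domain of $tH+w$. Peierls' principle and $e^{-x}\ge1-x$ now give
$$Z_t(w)\ge\Psi(t)\sum_je^{-E_j}\Big(1-\int|w-w_0|\eta_j^2\Big)\ge Z_t(w_0)-\varepsilon.$$
Thus $0\le G_t(w)-Z_t(w)\le2\varepsilon+o(1)$. This proves (3) and completes the proof of Theorem A. ∎

## 5. Consequences

**Corollary 5 (Weyl law).** *In Theorem A, suppose also that $w$ is bounded below, that $\Psi(t)k_t\to a$ almost everywhere, and that $\Psi$ is regularly varying at $0$ with index $\alpha>0$. Let $N_t(E)$ count the eigenvalues of $tH+w$ that are at most $E$. Then, for every $E\in\mathbb R$,*
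$$\Psi(t)N_t(E)\longrightarrow\frac1{\Gamma(\alpha+1)}\int(E-w)_+^\alpha\,a\,d\mu.$$

*Proof.* We may assume $w\ge0$. For $\beta\ge1$, Theorem A applies to $\beta w$ and gives
$$\Psi(t)\operatorname{tr}e^{-\beta(tH+w)}\to\beta^{-\alpha}\int e^{-\beta w}a\,d\mu.$$
The limit is the Laplace–Stieltjes transform of the asserted function of $E$, and that function is continuous. The continuity theorem for Laplace transforms [F, §XIII.1] finishes the proof. ∎

Under regular variation $L$ is bounded near $0$, so condition (b) requires only $\varrho\in L^1+L^\infty$.

**Manifolds.** On any Riemannian $m$-manifold, complete or not, the minimal heat kernel satisfies $(4\pi t)^{m/2}k_t\to1$ locally uniformly. Hence $\varrho=\sup_{t<1}(4\pi t)^{m/2}k_t$ is locally bounded. Case (c) gives (2) and (4) whenever $w^+\in L^1_{\rm loc}$ and $e^{-w}\varrho\in L^1$. Under bounded geometry $\varrho$ is bounded. The semiclassical trace formula of [DY] then needs only $w^+\in L^1_{\rm loc}$ and $e^{-w}\in L^1$.

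**RCD spaces.** On a noncollapsed $\mathrm{RCD}(K,N)$ space, $(4\pi t)^{N/2}k_t\to1$ almost everywhere [AHT]. By [JLZ] and the Bishop–Gromov inequality, one can take $\varrho(x)=C/\mathcal H^N(B_1(x))$. Thus (2) and (4) hold under the same conditions on $w$ as for manifolds. So does the Weyl law, if $w$ is bounded below.

**Fractals.** On the Sierpiński gasket, with spectral dimension $d_s$, the function $t^{d_s/2}k_t(x)$ is bounded for $t<1$ but has no limit for almost every $x$ [Kj]. Case (a) still gives (3) and (4).

## 6. Proof of Theorem B

### 6.1 A common construction

We couple hierarchical Laplacians on a Cantor set (see [BGPW]) along a weighted graph.

Let $Y=\{0,1\}^{\mathbb N}$, with its uniform probability measure. Choose integers $0=l_0<l_1<\cdots$, and put $M_j=2^{l_j}$. Let $\mathsf E_j$ be conditional expectation on the first $l_j$ coordinates, with $\mathsf E_\infty=1$. Put $\Pi_0=\mathsf E_0$ and $\Pi_j=\mathsf E_j-\mathsf E_{j-1}$. The rank $d_j$ of $\Pi_j$ satisfies $M_j/2\le d_j\le M_j$ and $d_0+\dots+d_j=M_j$. The kernel of $\Pi_j$ is locally constant, and $|\Pi_j(y,y')|\le\Pi_j(y,y)=d_j$.

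Let $Z$ be a countable connected graph, with positive conductances $b(z,z')$ and positive summable masses $m(z)$. Give each vertex a level $\ell(z)\in\{1,2,\dots,\infty\}$. If $\ell(z)=\infty$, let $Y_z=Y$. Otherwise let $Y_z$ be the finite set of sequences that vanish after position $l_{\ell(z)}$. Put
$$X=\bigcup_z\{z\}\times Y_z,$$
and let $\mu$ be uniform on each fibre, with total mass $m(z)$ there. We identify $f\in L^2(\mu)$ with the family of its restrictions $f_z\in\operatorname{Ran}\mathsf E_{\ell(z)}\subset L^2(Y)$.

Given $c_j(z)\ge0$, with $c_1\not\equiv0$, define
$$Q(f)=\sum_{\{z,z'\}}b(z,z')\|f_z-f_{z'}\|^2+\sum_zm(z)\sum_{1\le j\le\ell(z)}c_j(z)\|f_z-\mathsf E_{j-1}f_z\|^2$$
on its maximal domain. Each summand is a bounded Markovian form, so $Q$ is closed and Markovian. It is densely defined in both examples below.

Decomposing along the projections $\Pi_j$ gives $H=\bigoplus_jA_j\otimes1_{\operatorname{Ran}\Pi_j}$. The operator $A_j$ acts on $\ell^2(Z_j,m)$, where $Z_j=\{z:\ell(z)\ge j\}$. Its form is
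$$A_j[\xi]=\sum_{\{z,z'\}}b(z,z')|\xi(z)-\xi(z')|^2+\sum_{z\in Z_j}m(z)(c_1+\dots+c_j)(z)|\xi(z)|^2,$$
with $\xi$ extended by zero to $Z$.

In both examples $\sum_jd_j\|e^{-tA_j}\|<\infty$ for all $t>0$. Hence the series
$$p_t((z,y),(z',y'))=\sum_{j\le\ell(z)\wedge\ell(z')}e^{-tA_j}(z,z')\,\Pi_j(y,y')\tag{17}$$
converges uniformly in $(y,y')$. Kernels on $Z_j$ are taken with respect to $m$. By continuity on the fibres and Fatou's lemma, $p_t\ge0$ and $\int p_t(x,\cdot)\le1$ hold everywhere. Orthogonality of the $\Pi_j$ gives the Chapman–Kolmogorov equation everywhere.

The null space of $H$ consists of the constants, so $P_t$ is positivity improving [RS, Theorem XIII.44]. The term $j=0$ in (17) shows that $k_{2t}>0$. Therefore $p_{3t}(x,x')=\langle p_t(x,\cdot),P_tp_t(x',\cdot)\rangle>0$ for all $x,x'$.

### 6.2 The compact example

We join two large vertices by a sequence of thin paths. At a time $t_n$, one summand $A_j$ will dominate the trace, and its ground state transform will make the $n$-th path almost a short circuit. The trace will then see only the average of the potential at the two large vertices.

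**Parameters.** Put $\theta=2^{q-1}$ and $\epsilon_n=8^{-n}$. Take integers $s_1\ge6$ and $s_{n+1}\ge s_n+6$, and set
$$S_n=\sum_{i=1}^{s_n}\theta^i,\quad r_n=4^{s_n}S_n^2,\quad t_n=4^{-s_n}\epsilon_n^{-2},\quad R_n=\epsilon_nt_n,\quad T_n=t_nr_n=64^nS_n^2.$$
Choose the $s_n$ so large that $\omega\ge64^{nq}$ on $(0,8t_n]$. We have
$$t_n\le2^{-s_n},\quad t_{n+1}\le t_n/64,\quad r_{n+1}\ge4r_n,\quad T_{n+1}\ge64T_n,\quad T_n\ge64s_n^2.$$
If $q=1$, then $S_n=s_n\le\log_2(1/t_n)$. If $q>1$, then $S_n^2\le C_q(64^n/t_n)^{q-1}$. In either case
$$T_n\le C_q64^{nq}\kappa_q(t_n).\tag{18}$$
Choose the powers of two $M_j$ so that
$$e^{2T_n}\le M_{2n-1}<2e^{2T_n},\qquad e^{5T_n/2}\le M_{2n}<2e^{5T_n/2}.$$

**The graph.** Take two vertices $o^\pm$ of mass $1$ and level $\infty$. For each $n\ge1$, join them by a path
$$o^+=z^+_{n,0},\ z^+_{n,1},\ \dots,\ z^+_{n,s_n},\ z^-_{n,s_n},\ \dots,\ z^-_{n,1},\ z^-_{n,0}=o^-.$$
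The interior vertices of this path form a set $N_n$, and they have level $2n-1$. Put $h(o^\pm)=1$. For $z=z^\pm_{n,i}\in N_n$, put
$$h(z)=2^i,\qquad\tilde m(z)=\frac{\epsilon_n}{S_n\theta^i},\qquad m(z)=4^{-i}\tilde m(z).$$
The edge $\{z^\pm_{n,i-1},z^\pm_{n,i}\}$ has conductance $r_nm(z^\pm_{n,i})$, and the middle edge has conductance $\epsilon_n$. Direct calculation gives
$$\tilde m(N_n)\le\sum_{N_n}h^{2q}m=2\epsilon_n,\qquad\sum_{i=1}^{s_n}\frac1{r_n\tilde m(z^\pm_{n,i})}=R_n,\qquad\min_{N_n}\tilde m\ge\frac1{T_n}.\tag{19}$$

**The coefficients.** Let $h_{2n-1}$ equal $h$ on $N_n$ and $1$ elsewhere. For even $j$, let $h_j=1$. Put $\beta_n=r_nm(z^+_{n,1})\le r_n/32$. The nonnegative graph Laplacian of $Z_{2n-1}$ maps $h_{2n-1}$ to $W_nh_{2n-1}$, where
$$W_n(o^\pm)=-\beta_n,\qquad W_n(z^\pm_{n,i})=r_n\Big(\frac12-\frac1{4\theta}\Big)\ \ (1\le i<s_n),\qquad W_n(z^\pm_{n,s_n})=\frac{r_n}2,$$
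and $W_n=0$ elsewhere. In particular $|W_n|\le r_n/2$.

Set $V_0=0$, $V_{2n-1}=r_n-W_n$ and $V_{2n}=2r_n$. On $Z_j$ define $c_j=V_j-V_{j-1}$, except that
$$c_{2n}(o^\pm)=(V_{2n}-V_{2n-1})(o^\pm)-\beta_n=r_n-2\beta_n.$$
Each $c_j$ is bounded and nonnegative. The correction by $\beta_n$ compensates for the edges from $o^\pm$ to $N_n$, which leave $Z_j$ when $j\ge2n$. Thus $A_j$ is the graph Laplacian of $Z_j$ plus $V_j$.

**Regularity.** Give $Z$ the compact metrizable topology in which the points of each $N_n$ are isolated and $z^\pm_{n,i}\to o^\pm$ as $n\to\infty$, uniformly in $i$. Then $X$ is closed in $Z\times Y$, hence compact, and $\mu$ has full support.

Consider the functions $\xi\otimes\eta$, where $\eta\in\operatorname{Ran}\Pi_j$ and $\xi$ is locally constant on $Z$ and vanishes off $Z_j$. They have finite energy, since $\sum\epsilon_n<\infty$. Each $Z\setminus Z_j$ is a finite set of isolated points, so these functions span exactly the locally constant functions on $X$. Their span is therefore dense in $C(X)$.

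For $\xi$ in the form domain of $A_j$, define $\xi_N$ by replacing $\xi(z^\pm_{n,i})$ with $\xi(o^\pm)$ for all $n>N$. Then $\xi_N\to\xi$ in $\ell^2(m)$. The edge energy of $\xi-\xi_N$ is at most twice the energy of $\xi$ on the paths with $n>N$, plus $2|\xi(o^+)-\xi(o^-)|^2\sum_{n>N}\epsilon_n$. This tends to zero, and $V_j$ is bounded. Hence the span is also dense in $D(Q)$, and $Q$ is regular.

**Ground state transform.** Put $\lambda_0=0$, $\lambda_{2n-1}=r_n$ and $\lambda_{2n}=2r_n$. Under the substitution $\xi=h_j\phi$, the operator $A_j-\lambda_j$ becomes an operator $B_j$ on $\ell^2(Z_j,m_j)$, where $m_j=h_j^2m$. Its form is
$$B_j[\phi]=\sum_{\{z,z'\}\subset Z_j}b(z,z')h_j(z)h_j(z')|\phi(z)-\phi(z')|^2.$$
Only finitely many edges are affected by this substitution.

Let $\pi_j(t,z)\le1$ be the diagonal entry of $e^{-tB_j}$ in the orthonormal basis of point masses. Then
$$e^{-tA_j}(z,z)=e^{-t\lambda_j}\pi_j(t,z)/m(z).$$
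Since $B_j1=0$ and $m_j(Z_j)\le3$, we have $\pi_j(t,o^\pm)\ge1/3$.

Let $\operatorname{dist}_j$ be the path metric on $Z_j$ whose edge lengths are the reciprocal conductances of $B_j$. By Cauchy–Schwarz,
$$|\phi(z)-\phi(z')|^2\le\operatorname{dist}_j(z,z')\,B_j[\phi].\tag{20}$$

Let $z=z^\pm_{n,i}\in N_n\subset Z_j$, and use (19). If $j=2n-1$, then $m_j(z)=\tilde m(z)$ and $\operatorname{dist}_j(o^\pm,z)\le2R_n$. Otherwise $m_j(z)=4^{-i}\tilde m(z)$ and $\operatorname{dist}_j(o^\pm,z)\le4^iR_n$. In both cases
$$m_j(z)\operatorname{dist}_j(o^\pm,z)\le2R_n\tilde m(z).\tag{21}$$
Since $|\phi(o^\pm)|\le\|\phi\|$, it follows that
$$m_j(z)|\phi(z)|^2\le\tilde m(z)\big(2\|\phi\|^2+4R_nB_j[\phi]\big).$$
Take $\phi=e^{-tB_j/2}\psi$ with $\|\psi\|=1$, so that $B_j[\phi]\le1/(et)$. Maximizing over $\psi$ gives
$$\pi_j(t,z)\le2\tilde m(z)(1+R_n/t)\qquad(z\in N_n\subset Z_j).\tag{22}$$

**The diagonal bound.** Put $D(t)=\sum_jd_je^{-t\lambda_j}$. The terms $j=2n-1$ and $j=2n$ together contribute at most
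$$M_{2n}e^{-tr_n}\le2e^{T_n(5/2-t/t_n)}.\tag{23}$$
So $D(t)<\infty$ for all $t>0$, and $D(t)\to\infty$ as $t\to0$.

By (17) and symmetry, $k_t$ takes a single value on the fibres over $o^+$ and $o^-$. Define $1/\Psi(t)$ to be this value. Then
$$D(t)/3\le1/\Psi(t)\le D(t).$$

Let $x$ lie over $z\in N_n$. For every $t$, (17) and (19) give
$$k_t(x)\le M_{2n-1}/m(z)\le2T_ne^{2T_n}h(z)^2.\tag{24}$$
Hence $\Psi(t)k_t\to a$ everywhere, where $a$ is the indicator of the two fibres over $o^\pm$.

If $t\ge R_n$, then (22) gives $k_t(x)\le4h(z)^2D(t)$. If $t<R_n\le t_n/8$, then
$$D(t)\ge d_{2n}e^{-2r_nt}\ge\tfrac12e^{9T_n/4},$$
and we use (24) together with $T_ne^{-T_n/4}\le1$. In both cases $\Psi(t)k_t(x)\le12h(z)^2$. Thus (1) holds with $\varrho=12h^2$, and $\varrho\in L^q$ by (19).

**Growth.** For small $t$, let $n$ be the largest index with $t\le8t_n$. By (23), $D(t/2)\le M_{2n}+1$. Since $\Psi\le3$, both $L(t)$ and $\log^+(1/\Psi(t))$ are at most $3T_n$. By (18) and the choice of $s_n$,
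$$T_n\le C_q\,\omega(t)\kappa_q(t/8)\le C_q'\,\omega(t)\kappa_q(t).$$
This is the required growth bound.

**Failure of (2).** Let $w=\pm1$ over the vertices with superscript $\pm$. This function is continuous, and
$$\operatorname{tr}e^{-t_nH-w}=\sum_jd_je^{-t_n\lambda_j}\operatorname{tr}e^{-t_nB_j-w}.\tag{25}$$
The weight of the term $j=2n-1$ is $D_n:=d_{2n-1}e^{-T_n}\ge e^{T_n}/2$. Using (23) for $j>2n$, the other weights sum to at most
$$M_{2n-2}+2e^{T_n/2}+1=O(e^{T_n/2}).$$
For every $j$, use $\pi_j\le1$ at $o^\pm$ and on the paths with index below $n$, and use (22) on the other paths. This gives
$$\operatorname{tr}e^{-t_nB_j}\le2+\sum_{l<n}2s_l+\sum_{l\ge n}8\epsilon_l\le T_n.$$
Since $|w|=1$, the terms $j\ne2n-1$ contribute $o(D_n)$ both to (25) and to $1/\Psi(t_n)$.

Now take $j=2n-1$. The middle edge of the $n$-th path has length $R_n$, so $\operatorname{dist}_j(o^+,o^-)\le5R_n$. By (19) and (21),
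$$\sum_{z\in Z_j}m_j(z)\operatorname{dist}_j(o^+,z)\le15R_n+\sum_{l\ge n}4\epsilon_lR_l\le16R_n.$$
Give the subspace $\{\phi(o^+)=0\}$ of the form domain the norm $B_j[\phi]^{1/2}$. By (20), it embeds into $\ell^2(m_j)$ with squared Hilbert–Schmidt norm at most $16R_n$. This subspace has codimension one. By the min–max principle, $B_j$ therefore has discrete spectrum $0=\zeta_0<\zeta_1\le\cdots$, with
$$\sum_{i\ge1}\frac1{t_n\zeta_i}\le16\epsilon_n.$$
In particular, $t_n\zeta_1\to\infty$ and $\sum_{i\ge1}e^{-t_n\zeta_i}\to0$ as $n\to\infty$. Since $m_j(Z_j)\to2$, we get $\pi_j(t_n,o^\pm)\to1/2$. Therefore $\Psi(t_n)D_n\to2$.

By symmetry, $\langle1,w1\rangle=0$ in $\ell^2(m_j)$. So the lowest eigenvalue of $t_nB_j+w$ is at most $0$. Conversely, let $\phi$ be a unit vector, and let $\phi^\perp$ be its component orthogonal to the constants. For large $n$,
$$(t_nB_j+w)[\phi]\ge(t_n\zeta_1-1)\|\phi^\perp\|^2-2\|\phi^\perp\|\ge-\frac1{t_n\zeta_1-1}.$$
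Thus the lowest eigenvalue tends to $0$. For $i\ge1$, the $i$-th eigenvalue is at least $t_n\zeta_i-1$. Hence $\operatorname{tr}e^{-t_nB_j-w}\to1$, and
$$\Psi(t_n)\operatorname{tr}e^{-t_nH-w}\longrightarrow2\ \ne\ e+e^{-1}=\int e^{-w}a\,d\mu.$$
This proves the first part of Theorem B. ∎

### 6.3 The noncompact example

Take $M_j=2^{12j}$, and let $Z=\{0,1,2,\dots\}$ be a star with centre $0$, with the discrete topology. Put $m(0)=1$ and $\ell(0)=\infty$. For $n\ge1$, put $m(n)=b(0,n)=2^{-n}$ and $\ell(n)=n$. Choose the coefficients so that $c_1+\dots+c_j$ equals $4^j$ at $0$ and $2^j$ at each $n\ge j$.

Each $A_j$ is bounded. Hence the compactly supported locally constant functions form a core, and $Q$ is regular. For $j\ge1$ we have $A_j\ge2^j$. In the orthonormal basis of point masses, $A_j$ has diagonal entries $4^j+1$ at $0$ and $2^j+1$ at each $n\ge j$. Its only nonzero off-diagonal entries are $-2^{-n/2}$, between $0$ and $n\ge j$.

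Let $1/\Psi(t)=\sum_jd_je^{-tA_j}(0,0)$, which is the value of $k_t$ over $0$. Then
$$1/\Psi(t)\le1+\sum_{j\ge1}2^{12j}e^{-t2^j}\le Ct^{-12}.$$

For a lower bound, choose $j$ with $2^{-j}\le t<2^{1-j}$. Every term in the Dyson expansion of $e^{-tA_j}$ about its diagonal part has nonnegative entries. Keeping only the path $0\to j\to0$ gives
$$e^{-tA_j}(0,0)\ge2^{-j}e^{-t(2^j+1)}\Big(\int_0^{t/2}e^{-s(4^j+1)}ds\Big)^2\ge c\,2^{-5j}.$$
Since $d_j\ge2^{12j-1}$, we obtain $ct^{12}\le\Psi(t)\le Ct^7$.

Over $n\ge1$ we have $k_t\le M_n/m(n)=2^{13n}$. So (1) holds with the continuous function $\varrho$ equal to $C2^{13n}$ over $n\ge0$. Moreover $\Psi(t)k_t\to a=1_{\{0\}\times Y}$ everywhere.

Let $w=0$ over $0$, and $w=2\cdot4^n$ over $n\ge1$. Then $w$ is continuous, $\int e^{-w}\varrho\,d\mu<\infty$ and $\int e^{-w}a\,d\mu=1$. For $j\ge1$ and $t<1$, we have $tA_j+w\ge t4^j+w/2$ on $\ell^2(Z_j,m)$. Therefore
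$$\operatorname{tr}e^{-tH-w}\le\Big(\sum_{z\in Z}e^{-w(z)/2}\Big)\Big(1+\sum_{j\ge1}2^{12j}e^{-t4^j}\Big)\le Ct^{-6}.$$
Hence $\Psi(t)\operatorname{tr}e^{-tH-w}\le Ct\to0$. This proves the second part of Theorem B. ∎
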